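\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}

\renewcommand\thesection{\Roman{section}}
\renewcommand\thesubsection{\Roman{subsection}}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\large}{\thesubsection.}{1em}{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{Change-point detection without eigenvalues:\\ an extremal inequality for Gaussian processes}}
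\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The null limits of energy, kernel and functional change-point statistics are weighted sums of squared Gaussian processes, with unknown weights. We prove that when the weights add up to one, a single nonzero weight is the least favorable case. This holds for every centered Gaussian process, every boundary and every significance level up to $10\%$. The proof also gives a sharp geometric inequality: among convex sets of a given large Gaussian measure, half-spaces are the least likely to contain a Gaussian random ellipsoid. As a consequence, the Kolmogorov--Smirnov table calibrates the energy change-point test in any dimension. Univariate thresholds likewise give simultaneous confidence intervals for an arbitrary number of change-points. Neither eigenvalues nor resampling are needed.
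\end{abstract}

\section{Introduction}

Long ordered data sets, such as genomic profiles or financial series, are routinely searched for places where their distribution changes. A method for doing so has two parts: a statistic that is scanned along the signal, and a threshold above which a peak is believed. For a change in the mean of a real-valued signal, the threshold has long been understood. After division by a standard deviation, the scan behaves like a known Gaussian process, and its critical values can be tabulated once and for all \cite{CH}.

The situation is different when general changes in distribution are sought. Matteson and James \cite{MJ} proposed scanning with the energy distance, and obtained their threshold by permutation. Biau, Bleakley and Mason \cite{BBM} then identified the null limit of the suitably weighted scan. It is an infinite weighted sum of centered squared Brownian bridges, whose weights are the eigenvalues of an operator that depends on the unknown distribution. Their test estimates these eigenvalues from an $n\times n$ matrix and simulates the limit. They left open how to dispense with this matrix, and how to treat several change-points, in which case every unknown segment has a spectrum of its own.

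The same difficulty is met throughout the subject. It is usually handled by estimating the spectrum \cite{ARS,BHT,CHL} or by resampling \cite{LFPW,STW}. Another option is to replace the statistic by one with a pivotal limit \cite{GS,LCH}. A recent review is given in \cite{Song}.

When there is no scan, a further possibility exists. Sz\'ekely and Bakirov \cite{SB} proved that among nonnegative Gaussian quadratic forms with mean one, the square of a single normal variable has the largest upper quantiles, at all levels up to $0.215$. This yields universal critical values for energy tests; see, e.g., \cite{SRB}. Their theorem is about one random variable, however, and a change-point test involves the supremum of a process. For such suprema, exact tail asymptotics are known for particular classes of processes as the level tends to zero \cite{JLR,Pit}. General bounds follow from the inequalities of Chevet and Gordon \cite{Che,Gor}, but these do not return the univariate critical value.

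This article has two aims. The first is to prove a Sz\'ekely--Bakirov inequality for \emph{all} Gaussian processes and \emph{all} boundaries, with no loss in the constants, at every level up to $10\%$. To our knowledge, this was not available even for the Brownian bridge and a constant boundary. The second is to apply it to the two questions above. We show that the only feature of the spectrum needed for a valid test is its sum, which can be estimated from $n-1$ distances.

Section \ref{theory} gives the background and states the inequality. Section \ref{practice} turns it into procedures for one and for many change-points, and Section \ref{discussion} discusses their limitations. The inequality is proved in Section \ref{proof}. Proofs of the statistical results are collected in the Appendix.

\section{Theoretical results\label{theory}}

\subsection{Energy statistics and their null limit}

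Fix $\beta\in(0,2)$ and let $|\cdot|$ be the Euclidean norm. By a theorem of Schoenberg \cite{Sch}, there is a continuous map $\Psi$ from $\RR^d$ into a separable Hilbert space such that
\begin{equation}\label{embed}
\|\Psi(x)-\Psi(y)\|^2=|x-y|^\beta .
\end{equation}
Let $Y,Z$ be independent with finite moments of order $\beta$, and let $Y',Z'$ be independent copies. Their energy distance is
\[
\mathcal E(Y,Z):=2\EE|Y-Z|^\beta-\EE|Y-Y'|^\beta-\EE|Z-Z'|^\beta=2\|\EE\Psi(Y)-\EE\Psi(Z)\|^2 .
\]
It vanishes only when $Y$ and $Z$ have the same law \cite{SR}. Given a signal $X_1,\dots,X_n$ and a split point $k$, denote by $U_k^{(1)}$ and $U_k^{(2)}$ the averages of $|X_i-X_j|^\beta$ over $i<j\le k$ and over $k<i<j$. The statistic used in \cite{BBM,MJ} is
\[
\mathcal E_{k,n}:=\frac{2}{k(n-k)}\sum_{i\le k<j}|X_i-X_j|^\beta-U_k^{(1)}-U_k^{(2)},\qquad 2\le k\le n-2 .
\]
Its plug-in counterpart is
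\begin{equation}\label{V}
\mathcal V_{k,n}:=\mathcal E_{k,n}+\frac{U_k^{(1)}}{k}+\frac{U_k^{(2)}}{n-k}
=2\Big\|\frac1k\sum_{i\le k}\Psi(X_i)-\frac1{n-k}\sum_{i>k}\Psi(X_i)\Big\|^2 .
\end{equation}

Suppose that the $X_i$ are i.i.d., with $\Theta:=\EE|X_1-X_2|^\beta\in(0,\infty)$. By (\ref{embed}), the covariance operator of $\Psi(X_1)$ has trace $\Theta/2$. We may thus write its eigenvalues as $\Theta\lambda_i/2$, where
\begin{equation}\label{weights}
\lambda_i\ge0,\qquad \sum_{i\ge1}\lambda_i=1 .
\end{equation}
In this notation, the limit found in \cite{BBM} for $k^2(n-k)^2\mathcal E_{k,n}/(n^2(n-1))$, with $k=\lfloor nt\rfloor$, is
\[
\Theta\sum_{i\ge1}\lambda_i\big(\BB^{(i)}(t)^2-t(1-t)\big),
\]
the $\BB^{(i)}$ being independent Brownian bridges. The factor $\Theta$ is easy to estimate. What remains is to control the probability that $\sum_i\lambda_i\BB^{(i)}(t)^2$ crosses a boundary, without knowing the $\lambda_i$.

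\subsection{Main result}

We treat this question in full generality. Let $\GG$ be a centered Gaussian process indexed by a countable set $T$, let $\GG^{(i)}$, $i\ge1$, be independent copies of it, and let $\psi:T\to(0,\infty)$. Continuous processes with continuous boundaries are covered by passing to a countable dense set. For weights satisfying (\ref{weights}), put
\[
p_\lambda:=\PP\Big(\sum_{i\ge1}\lambda_i\GG^{(i)}(t)^2>\psi(t)^2\ \text{ for some }t\in T\Big),
\qquad Q:=\sum_{i\ge1}\lambda_i\xi_i^2 .
\]
Here and below, the $\xi_i$ are independent standard normal variables, with distribution function $\Phi$ and density $\phi$. Finally, set
\[
\alpha_0:=1-\Phi(5/4)=0.1056\ldots
\]

\begin{theo}\label{main}
The following hold for all $\GG$, $\psi$ and $\lambda$ as above.
\begin{enumerate}
\item[(a)] If $z\ge1.36$ and $\PP(\GG(t)>\psi(t)\text{ for some }t)\le1-\Phi(z)$, then $p_\lambda\le\PP(Q>z^2)$.
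\item[(b)] If $z\ge5/4$ and $\PP(|\GG(t)|>\psi(t)\text{ for some }t)\le1-\Phi(z)$, then $p_\lambda\le\frac12\PP(Q>z^2)$.
\item[(c)] Whenever its right-hand side is at most $\alpha_0$, we have the inequality
\begin{equation}\label{ineq}
\PP\Big(\sum_{i\ge1}\lambda_i\GG^{(i)}(t)^2>\psi(t)^2\text{ for some }t\Big)\le
\PP\Big(\GG(t)^2>\psi(t)^2\text{ for some }t\Big).
\end{equation}
\end{enumerate}
\end{theo}

The proof is in Section \ref{proof}. Part (c) is sharp for every process and boundary, since $\lambda=(1,0,0,\dots)$ gives equality. Part (a) is sharp for every $\lambda$, since a single standard normal variable with $\psi=z$ gives equality.

\begin{rem}\upshape
Part (a) is a statement of isoperimetric type. Let $g_1,\dots,g_K$ be independent standard Gaussian vectors in $\RR^N$, let $\lambda_1+\dots+\lambda_K=1$, and consider the random ellipsoid
\[
\Big\{\sum_{i=1}^K\sqrt{\lambda_i}\,u_ig_i:\ u\in\RR^K,\ |u|\le1\Big\}.
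\]
Among closed convex sets of Gaussian measure $\Phi(z)$, $z\ge1.36$, half-spaces minimize the probability of containing it. To see this, write the set as a countable intersection of half-spaces. Related extremal results, for dilations of a convex set and a single Gaussian vector, are due to Landau and Shepp \cite{LS} and to Lata\l a and Oleszkiewicz \cite{LO}.
\end{rem}

\begin{rem}\label{range}\upshape
Some restriction on the level is necessary. Take $T$ to be a single point and $\lambda=(1/2,1/2)$. When the right-hand side of (\ref{ineq}) is $0.25$, the left-hand side is $0.266\ldots$ For a single point, the exact range of validity ends at $0.215\ldots$ \cite{SB}.
\end{rem}

\begin{rem}\upshape
It is tempting to bound the supremum of the weighted sum by $\sum_i\lambda_iS_i$, where $S_i=\sup_t\GG^{(i)}(t)^2/\psi(t)^2$. This cannot prove (\ref{ineq}) at any level $\alpha$. Indeed, let $\PP(\xi_1^2>x)=\alpha$ and $c<1$, and choose the process so that $S_i=\max(\xi_i^2/x,\,c|g_i|^2/N)$. As $N\to\infty$ and then $c\uparrow1$, we get $\PP(S_1>1)\to\alpha$, whereas $\PP((S_1+S_2)/2>1)\to2\alpha-\alpha^2$. A proof must use the fact that all copies are evaluated at the same $t$.
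\end{rem}

\section{From theory to practice\label{practice}}

The level statements in this section use no property of $|x-y|^\beta$ other than (\ref{embed}). They therefore also hold for kernel statistics, with $\Psi$ a measurable feature map into a separable Hilbert space \cite{SSGF}, and for the functional CUSUM, with $\Psi$ the identity.

\subsection{Testing for one change-point}

We estimate $\Theta$ from neighboring observations,
\[
\widehat\Theta_n:=\frac1{n-1}\sum_{i=1}^{n-1}|X_{i+1}-X_i|^\beta ,
\]
and define, with the convention $0/0=0$,
\[
T_n^{V}:=\max_{2\le k\le n-2}\left(\frac{k^2(n-k)^2\,\mathcal V_{k,n}}{n^3\,\widehat\Theta_n}\right)^{1/2},\qquad
T_n^{U}:=\max_{2\le k\le n-2}\frac{k^2(n-k)^2\,|\mathcal E_{k,n}|}{n^2(n-1)\,\widehat\Theta_n}.
\]
The second of these is the statistic of \cite{BBM} divided by $\widehat\Theta_n$. For a single Brownian bridge $\BB$, let $c_\alpha$ and $q_\alpha$ be the upper $\alpha$-quantiles of $\sup_t|\BB(t)|$ and $\sup_t(\BB(t)^2-t(1-t))$. The former are the Kolmogorov--Smirnov values
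\[
c_{0.10}\approx1.224,\qquad c_{0.05}\approx1.358,\qquad c_{0.01}\approx1.628 .
\]

\begin{theo}\label{single}
Let $0<\alpha\le0.1$, and let the $X_i$ be i.i.d.\ and nonconstant, with $\EE|X_1|^\beta<\infty$. Then
\[
\limsup_{n\to\infty}\PP(T_n^V>c_\alpha)\le\alpha\qquad\text{and}\qquad
\limsup_{n\to\infty}\PP(T_n^U>q_\alpha)\le\alpha .
\]
Both probabilities converge to $\alpha$ when $X_1$ takes exactly two values.
\end{theo}

Thus $c_\alpha$ and $q_\alpha$ are the smallest critical values that are valid for all distributions, and they depend on neither $d$ nor $\beta$. The tests are consistent against a fixed change from $Y$ to $Z$ at $k=\lfloor n\gamma\rfloor$, $0<\gamma<1$. Indeed, by the law of large numbers, $\widehat\Theta_n$ stays bounded while $\mathcal V_{k,n}$ and $\mathcal E_{k,n}$ tend to $\mathcal E(Y,Z)>0$.

\medskip
\noindent\textbf{Eigenvalue-free algorithm for one change-point}
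\begin{enumerate}
\item For each $j$, accumulate $\sum_{i<j}|X_i-X_j|^\beta$ and $\sum_{i>j}|X_i-X_j|^\beta$.
\item Obtain all the $\mathcal V_{k,n}$ from cumulative sums of these two vectors, and compute $\widehat\Theta_n$ and $T_n^V$.
\item If $T_n^V>c_\alpha$, report a change-point at the maximizing $k$.
\end{enumerate}

Apart from the data, only $O(n)$ numbers are stored. Step 1 uses $O(n^2)$ distances in general. For $d=\beta=1$ it takes $O(n\log n)$ operations, if counts and sums of the observations are kept in a balanced search tree. The other steps take linear time.

\subsection{Multiple change-points}

Now let the law of $X_i$ vary with $i$. Any $k$ at which the laws of $X_k$ and $X_{k+1}$ differ is a change-point, and the change-points cut the signal into segments. We place no restriction on their number or spacing.

\begin{ass}\label{A}
The variables $X_1,\dots,X_n$ are independent. For a fixed constant $M$ and every $i$, with $X_i'$ an independent copy of $X_i$,
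\[
0<\Theta_i:=\EE|X_i-X_i'|^\beta<\infty\qquad\text{and}\qquad \EE|X_i-X_i'|^{3\beta/2}\le M\Theta_i^{3/2}.
\]
\end{ass}

As in multiscale testing \cite{DS,Fry}, we examine many windows at once and report those that are significant. Let $\mathcal W$ be a countable set of pairs $w=(s,\ell)$ with $0\le s<s+2\ell\le1$. For $k=\lfloor ns\rfloor$ and $m=\lfloor n\ell\rfloor$, set $I_w:=\{k+1,\dots,k+2m\}$ and
\[
\Delta_w:=\sum_{i=1}^m\big(\Psi(X_{k+i})-\Psi(X_{k+m+i})\big),\quad
N_w:=\sum_{i=1}^m|X_{k+i}-X_{k+m+i}|^\beta,\quad
T_w:=\frac{\|\Delta_w\|}{\sqrt{N_w}} .
\]
The map $\Psi$ is not needed to compute $T_w$, because $2\|\Delta_w\|^2/m^2$ is the statistic (\ref{V}) for the two halves of $I_w$. The univariate analogue of $T_w$ is $|\GG(w)|$, where $\WW$ is a standard Wiener process and
\[
\GG(w):=\frac{2\WW(s+\ell)-\WW(s)-\WW(s+2\ell)}{\sqrt{2\ell}} .
\]
Given thresholds $\psi(w)>0$, we \emph{flag} $I_w$ if $T_w>\psi(w)$. A flag is \emph{false} if $I_w$ lies within one segment.

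\begin{theo}\label{multi}
Suppose that $\sum_{w\in\mathcal W}e^{-\psi(w)^2/2}<\infty$ and that
\[
\alpha:=\PP\big(|\GG(w)|>\psi(w)\text{ for some }w\in\mathcal W\big)\le0.1 .
\]
Then
\[
\limsup_{n\to\infty}\ \sup\ \PP(\text{there is a false flag})\le\alpha ,
\]
where the supremum is over all dimensions $d$ and all signals satisfying Assumption \ref{A}. For i.i.d.\ observations with a fixed two-point law, the probability converges to $\alpha$.
\end{theo}

So, with asymptotic confidence $1-\alpha$, every flagged window contains a change-point. In particular, the largest number of disjoint flagged windows is a lower confidence bound for the number of change-points. The next lemma shows that true changes do get flagged.

\begin{lem}\label{power}
Under Assumption \ref{A}, let $k^\star$ separate two segments whose observations are distributed as the independent variables $Y$ and $Z$, and put $\varrho:=\mathcal E(Y,Z)/(2\EE|Y-Z|^\beta)$. If $m\ge1$, $I_w$ lies in the union of these segments, and $|k+m-k^\star|\le m/2$, then
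\[
\PP\big(T_w\le\psi(w)\big)\le\frac{16(1+\psi(w))^2}{m\varrho}.
\]
\end{lem}

For example, let $\ell$ run through $2^{-j}$, $j\ge1$, and let $s$ run through the multiples of $\ell/A$, for an integer $A\ge2$. Take $\psi(w)=q+\sqrt{3\log(1/\ell)}$, where $q\ge0$ is calibrated once from a univariate Wiener process. By Lemma \ref{power}, with any prescribed probability below one, a given change lies in a flagged window of length $O(\varrho^{-1}\log n)$, provided that its two segments are at least that long. The constant $q$ remains bounded as the grid is refined \cite{DS}, whereas a Bonferroni correction would force it to grow with $A$.

\section{Discussion\label{discussion}}

We have shown that, at the usual significance levels, the worst case for a trace-normalized Gaussian scan in a Hilbert space is the one-dimensional case. Since Theorem \ref{main} allows any process and boundary, it applies equally to the limits of weighted CUSUM and moving-sum statistics and of open-ended monitoring schemes. It also applies to time series that satisfy a functional central limit theorem, given a consistent estimate of the trace of the long-run covariance.

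There are three limitations. First, a critical value that serves all distributions is conservative for many of them. When the spectrum is flat, as it tends to be in high dimension, spectral or permutation calibration can be much more powerful. Second, although Theorem \ref{main} is nonasymptotic, the level guarantees of Section \ref{practice} are asymptotic, and we have not studied them by simulation. Third, we have not found the largest constant that can replace $\alpha_0$ in (\ref{ineq}). By Theorem \ref{main} and Remark \ref{range}, it lies between $0.1056$ and $0.216$. We conjecture that it equals the Sz\'ekely--Bakirov constant.

\section{Proof of Theorem \protect\ref{main}\label{proof}}

We use four known results. In the first three, $\gamma_N$ is the standard Gaussian measure on $\RR^N$.
\begin{itemize}
\item \emph{Isoperimetry} \cite{Bor,ST}. If $\gamma_N(C)=\Phi(z)$, then the closed $s$-neighborhood of $C$ has measure at least $\Phi(z+s)$.
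\item \emph{Ehrhard's inequality} \cite{Ehr}, applied to dilates. If $C$ is closed and convex with $0<\gamma_N(C)<1$, then $y\mapsto\Phi^{-1}(\gamma_N(yC))$ is concave on $(0,\infty)$.
\item \emph{Log-concavity} \cite{Pre}. If $Z$ is a Gaussian vector and $F$ is closed and convex, then $y\mapsto\PP(Z\in yF)$ is log-concave on $(0,\infty)$.
\item \emph{The Sz\'ekely--Bakirov inequality} \cite{SB}. If $\PP(\xi_1^2>x)\le0.215$, then $\PP(Q>x)\le\PP(\xi_1^2>x)$.
\end{itemize}

Here is the plan. For finite $T$, the boundary defines a polyhedron. Moving one of its facets outwards lowers both the univariate crossing probability and $p_\lambda$. The ratio of the two losses is controlled by the rate at which the measure of the facet grows under dilation (Lemma \ref{loss}). Isoperimetry and Ehrhard's inequality together provide one facet for which this rate is small (Lemma \ref{facet}). For that facet, the ratio is no worse than the half-space formula allows (Lemma \ref{mono}). One good facet is enough to rule out an extremal counterexample.

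\subsection{The finite-dimensional problem}

Parts (a) and (b) are proved together. For (a), set $\iota=1$, $x^*=x$ and $z_0=1.36$. For (b), set $\iota=2$, $x^*=|x|$ and $z_0=5/4$.

Assume for now that there are finitely many weights $\lambda_1,\dots,\lambda_K$, all positive and with sum one, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_K)$. For $u$ in the unit sphere $\mathbb S$ of $\RR^K$ and an integer $m$, define
\[
\tau_m(u):=u\cdot\Lambda^mu,\qquad b(u):=\tau_1(u)^{-1/2}\ge1 .
\]
Write $\Lambda^{1/2}(\xi_1,\dots,\xi_K)^T=RU$, with $R=\sqrt Q$ and $U\in\mathbb S$. With respect to $dr$ and surface measure $du$ (counting measure if $K=1$), the pair $(R,U)$ has density
\[
f(r,u)=c_\Lambda\, r^{K-1}\exp\big(-r^2\tau_{-1}(u)/2\big).
\]
Let $f(r)=\int f(r,u)\,du$ be the density of $R$. Define $\Gamma$ on $[0,1/2)$ by $\Gamma(0)=0$ and $\Gamma(1-\Phi(z))=\PP(R>z)/\iota$ for $z>0$. This function is continuous and increasing, and
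\begin{equation}\label{Gprime}
\Gamma'(1-\Phi(z))=\frac{f(z)}{\iota\,\phi(z)}>0 .
\end{equation}

Let $G=(G_1,\dots,G_N)$ be a centered Gaussian vector with unit variances and invertible correlation matrix $(\rho_{lj})$, and let $G^{(1)},\dots,G^{(K)}$ be independent copies. Put $R_j=(\sum_i\lambda_i(G_j^{(i)})^2)^{1/2}$. For $h\in(0,\infty]^N$, set
\[
a(h):=\PP(G_j^*>h_j\text{ for some }j),\qquad p(h):=\PP(R_j>h_j\text{ for some }j).
\]

\begin{pro}\label{finite}
If $a(h)\le1-\Phi(z_0)$, then $p(h)\le\Gamma(a(h))$.
\end{pro}

In the three lemmas that follow, $h$ has finite coordinates and $a(h)=1-\Phi(z)$ with $z\ge z_0$. Let $\omega=z$ in case (a) and $\omega=\max(z,8/5)$ in case (b). Then
\begin{equation}\label{param}
z\ge5/4,\qquad z\le\omega\le2z,\qquad L:=z^2\omega\ge5/2,\qquad h_j\ge\omega\ \text{ for all }j .
\end{equation}
For the third inequality, note that $1.36^3>5/2=(5/4)^2(8/5)$. The last one follows from $\iota(1-\Phi(h_j))\le a(h)$ and $2(1-\Phi(8/5))>0.109>\alpha_0$. We shall need the function
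\[
D(r):=r^2-z^2-z\omega+\frac{L}{r}=(r-z)\Big(r+z-\frac{z\omega}{r}\Big),\qquad r\ge z .
\]
It vanishes at $z$, and is nonnegative by (\ref{param}).

For each $j$, the vector $Z_j:=(G_l-\rho_{lj}G_j)_{l\ne j}$ is nondegenerate and independent of $G_j$. Define
\[
F_j:=\big\{(x_l)_{l\ne j}:\ (\rho_{lj}h_j+x_l)^*\le h_l\text{ for all }l\ne j\big\},\qquad
\kappa_j(y):=\PP(Z_j\in yF_j),
\]
with $\kappa_1\equiv1$ if $N=1$. The set $F_j$, which represents the $j$-th facet, is a product of nondegenerate intervals. Hence $\kappa_j$ is positive, smooth and log-concave on $(0,\infty)$. Writing $d_j:=\kappa_j'(1)/\kappa_j(1)$, we have
\begin{equation}\label{logc}
\kappa_j(y)\le\kappa_j(1)\,e^{(y-1)d_j}.
\end{equation}
The function $a$ is smooth on $(0,\infty)^N$. Conditioning on $G_j$, and using symmetry in case (b), gives
\begin{equation}\label{partial}
-(\partial_ja)(yh)=\iota\,\phi(yh_j)\,\kappa_j(y),\qquad y>0 .
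\end{equation}
We denote the value of (\ref{partial}) at $y=1$ by $\mu_j>0$, and the $j$-th coordinate vector by $e_j$.

\subsection{Three lemmas}

The first lemma conditions on the direction in which the random ellipsoid touches a facet. The idea is in the spirit of the Rice method \cite{AW}.

\begin{lem}\label{loss}
For every $j$,
\[
\limsup_{\delta\downarrow0}\frac{p(h)-p(h+\delta e_j)}{\delta}\le\int_{\mathbb S}f(h_j,u)\,\kappa_j(b(u))\,du .
\]
\end{lem}

\noindent\textit{Proof.}\quad The numerator is the probability that $h_j<R_j\le h_j+\delta$ and $R_l\le h_l$ for all $l\ne j$. Write $(\sqrt{\lambda_i}\,G_j^{(i)})_{i\le K}=R_jU$, and condition on $(R_j,U)=(r,u)$. By the Cauchy--Schwarz inequality, for $l\ne j$,
\[
R_l\ge\Big|\sum_iu_i\sqrt{\lambda_i}\,G_l^{(i)}\Big|
=\Big|\rho_{lj}r+\sum_iu_i\sqrt{\lambda_i}\,\big(G_l^{(i)}-\rho_{lj}G_j^{(i)}\big)\Big| .
\]
As a vector indexed by $l\ne j$, the last sum has conditionally the law of $Z_j/b(u)$. Since $x^*\le|x|$, the numerator is at most
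\[
\int_{h_j}^{h_j+\delta}\!\!\int_{\mathbb S}f(r,u)\,
\PP\Big(\big(\rho_{lj}r+Z_{j,l}/b(u)\big)^*\le h_l\text{ for all }l\ne j\Big)\,du\,dr .
\]
The integrand is continuous in $(r,u)$, and at $r=h_j$ the probability in it equals $\kappa_j(b(u))$. $\quad\square$

\begin{lem}\label{facet}
There is an index $j$ for which $d_j\le D(h_j)$.
\end{lem}

\noindent\textit{Proof.}\quad Represent $G_j$ as $\theta_j\cdot g$, where $g$ has law $\gamma_N$ and the $\theta_j$ are unit vectors. The convex set
\[
C(h)=\{x\in\RR^N:(\theta_j\cdot x)^*\le h_j\text{ for all }j\}
\]
has measure $1-a(h)=\Phi(z)$. Its $s$-neighborhood lies in $C(h_1+s,\dots,h_N+s)$. Applying isoperimetry and differentiating at $s=0$, we get
\begin{equation}\label{iso}
\mu:=\sum_j\mu_j\ge\phi(z).
\end{equation}
Next let $v(y)=\gamma_N(yC(h))=1-a(yh)$. By (\ref{partial}), $v'(y)=\iota\sum_jh_j\phi(yh_j)\kappa_j(y)$, so that
\[
v'(1)=\sum_j\mu_jh_j,\qquad v''(1)=\sum_j\mu_jh_j(d_j-h_j^2).
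\]
Concavity of $\Phi^{-1}\circ v$ gives $v''(1)\le-z\,v'(1)^2/\phi(z)$. Put $\bar h=\sum_j\mu_jh_j/\mu$. Together with (\ref{iso}), this yields
\[
\sum_j\mu_jh_j(h_j^2-d_j)\ge\frac{z\mu^2\bar h^2}{\phi(z)}\ge\mu z\bar h^2 .
\]
By (\ref{param}), $(\bar h-z)(\bar h-\omega)\ge0$. Therefore
\[
\mu z\bar h^2\ge\mu\big((z^2+z\omega)\bar h-L\big)=\sum_j\mu_jh_j\big(h_j^2-D(h_j)\big).
\]
The last two displays give $\sum_j\mu_jh_j(d_j-D(h_j))\le0$, and the claim follows. $\quad\square$

\medskip
The third lemma involves only the quadratic form $Q$.

\begin{lem}\label{mono}
The function
\[
J(r):=\frac1{\phi(r)}\int_{\mathbb S}f(r,u)\,e^{(b(u)-1)D(r)}\,du
\]
is nonincreasing on $[z,\infty)$. In particular, $J(r)\le J(z)=f(z)/\phi(z)$.
\end{lem}

\noindent\textit{Proof.}\quad If $K=1$, then $J\equiv2$. Let $K\ge2$, fix $r\ge z$, and write $D=D(r)\ge0$. Denote by $\langle\cdot\rangle$ the average on $\mathbb S$ under the probability density proportional to $e^H$, where $H=-r^2\tau_{-1}/2+Db$. We use the following functions of $u$:
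\[
\eta=b-1,\qquad \bar\lambda=\frac{\tau_2}{\tau_1},\qquad
\sigma^2=\frac{\tau_3}{\tau_1}-\bar\lambda^2,\qquad \nu=\frac{\tau_2}{\tau_1^2}-1=b^2\bar\lambda-1 .
\]
Here $\bar\lambda\in(0,1]$ and $\sigma^2\ge0$ are the mean and variance of the numbers $\lambda_i$ under the probabilities $\lambda_iu_i^2/\tau_1$. Also $\eta\ge0$, and $\nu\ge0$ by the Cauchy--Schwarz inequality. Since $rD'(r)=2r^2-L/r$, differentiation gives
\begin{equation}\label{J1}
\frac{rJ'(r)}{J(r)}=\big\langle K-r^2\tau_{-1}+r^2-1+(2r^2-L/r)\eta\big\rangle .
\end{equation}

We integrate by parts twice. For a smooth tangent vector field $W$ on $\mathbb S$,
\begin{equation}\label{ibp}
\langle\dv W+W\cdot\nabla H\rangle=0,
\end{equation}
where the divergence and gradient are those of the sphere. The tangent fields $V_m=\Lambda^mu-\tau_mu=\frac12\nabla\tau_m$ satisfy
\begin{equation}\label{rules}
\dv V_m=\tr\Lambda^m-K\tau_m,\qquad V_m\cdot\nabla\tau_l=2(\tau_{m+l}-\tau_m\tau_l).
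\end{equation}
Note also that $\nabla b=-\frac12b^3\nabla\tau_1$, $\tau_0=1$ and $\tr\Lambda=1$.

\smallskip
\emph{Step 1: removing the dimension.} For $W=b^2V_1$, the rules (\ref{rules}) give
\[
\dv W=b^2-K-2\nu,\qquad W\cdot\nabla H=r^2\tau_{-1}-r^2b^2-Db\nu .
\]
By (\ref{ibp}), $\langle K-r^2\tau_{-1}\rangle=\langle(1-r^2)b^2-(2+Db)\nu\rangle$. We insert this in (\ref{J1}) and use $b^2-1=2\eta+\eta^2$ to obtain
\begin{equation}\label{J2}
\frac{rJ'(r)}{J(r)}=\big\langle(2-L/r)\eta-(r^2-1)\eta^2-(2+Db)\nu\big\rangle .
\end{equation}

\emph{Step 2: a lower bound for $\langle\nu\rangle$.} Let $V=V_2-\bar\lambda V_1$. From (\ref{rules}) we find $V_1\cdot\nabla\bar\lambda=2\sigma^2$, and then
\[
\dv V=\tr\Lambda^2-\bar\lambda-2\sigma^2,\qquad
V\cdot\nabla\tau_1=2\tau_1\sigma^2,\qquad V\cdot\nabla\tau_{-1}=-2\tau_1\nu .
\]
For $W=b^2V$, it follows that
\[
\dv W=b^2\tr\Lambda^2-1-\nu-4b^2\sigma^2,\qquad W\cdot\nabla H=r^2\nu-Db^3\sigma^2 .
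\]
Hence (\ref{ibp}) gives
\begin{equation}\label{nu1}
(r^2-1)\langle\nu\rangle=\big\langle1-b^2\tr\Lambda^2+(4+Db)b^2\sigma^2\big\rangle .
\end{equation}
The weights are nonnegative and sum to one, so $\tr\Lambda^2\le\lambda_i^2+(1-\lambda_i)^2$ for every $i$. Averaging with the probabilities $\lambda_iu_i^2/\tau_1$, we get
\[
\tr\Lambda^2\le1-2\bar\lambda(1-\bar\lambda)+2\sigma^2 .
\]
Moreover, $b^2\bar\lambda=1+\nu\ge1$ and $\bar\lambda=b^{-2}(1+\nu)\le b^{-2}+\nu$. The function averaged on the right of (\ref{nu1}) is therefore at least
\[
1-b^2+2b^2\bar\lambda(1-\bar\lambda)\ \ge\ 1-b^2+2(1-\bar\lambda)\ \ge\ 3-b^2-2b^{-2}-2\nu .
\]
Since $b^{-2}\le1-2\eta+3\eta^2$ for $\eta\ge0$, we conclude that
\begin{equation}\label{nu2}
(r^2+1)\langle\nu\rangle\ge\langle2\eta-7\eta^2\rangle .
\end{equation}

\emph{Step 3: the sign of $J'$.} Put
\[
\vartheta=\min\Big\{\frac{r^2-1}{7},\ \frac{2+D}{r^2+1}\Big\}>0 .
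\]
Then $(2+Db)\nu\ge\vartheta(r^2+1)\nu$, so (\ref{J2}) and (\ref{nu2}) give
\[
\frac{rJ'(r)}{J(r)}\le(2-L/r-2\vartheta)\langle\eta\rangle-(r^2-1-7\vartheta)\langle\eta^2\rangle
\le(2-L/r-2\vartheta)\langle\eta\rangle .
\]
It remains to check that $2\vartheta\ge2-L/r$. For the first term in the minimum, this reads $r(8-r^2)\le7L/2$. It holds because
\[
\max_{r>0}r(8-r^2)=\sqrt{2048/27}<35/4\le7L/2 .
\]
For the second term, it reads $L(r+3/r)+2\ge2z^2+2z\omega$. It holds because, by (\ref{param}),
\[
L(r+3/r)\ge2\sqrt3\,z^2\omega\ge4z\omega\ge2z^2+2z\omega .
\]
Thus $J'(r)\le0$. $\quad\square$

\subsection{Completing the proof}

\noindent\textit{Proof of Proposition \ref{finite}.}\quad The functions $a$ and $p$ are continuous on $(0,\infty]^N$. The set $\mathcal D=\{h:a(h)\le1-\Phi(z_0)\}$ is a closed subset of $[z_0,\infty]^N$, and so is compact. Fix $\varepsilon>0$, and suppose that $p-(1+\varepsilon)\Gamma\circ a$ has a positive maximum on $\mathcal D$, attained at $h$. Then $p(h)>0$, so some coordinate of $h$ is finite. After deleting the infinite coordinates and the corresponding $G_j$, we may assume that all are finite. We then have $a(h)=1-\Phi(z)$ with $z_0\le z<\infty$.

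Take $j$ from Lemma \ref{facet}. Since $b\ge1$, inequality (\ref{logc}) gives $\kappa_j(b)\le\kappa_j(1)e^{(b-1)D(h_j)}$. Lemmas \ref{loss} and \ref{mono}, together with (\ref{Gprime}) and (\ref{partial}), now yield
\[
\limsup_{\delta\downarrow0}\frac{p(h)-p(h+\delta e_j)}{\delta}
\le\kappa_j(1)\phi(h_j)J(h_j)\le\kappa_j(1)\phi(h_j)\frac{f(z)}{\phi(z)}=\mu_j\Gamma'(a(h)).
\]
On the other hand, $h+\delta e_j\in\mathcal D$ for $\delta>0$. Maximality of $h$ therefore implies
\[
p(h)-p(h+\delta e_j)\ge(1+\varepsilon)\big(\Gamma(a(h))-\Gamma(a(h+\delta e_j))\big)
=(1+\varepsilon)\mu_j\Gamma'(a(h))\,\delta+o(\delta).
\]
These two bounds contradict each other, as $\mu_j\Gamma'(a(h))>0$. Hence $p\le(1+\varepsilon)\Gamma\circ a$ on $\mathcal D$, and we let $\varepsilon\downarrow0$. $\quad\square$

\medskip
We next remove the assumption that the correlation matrix is invertible. Let $h$ be finite with $a(h)\le1-\Phi(z)$, $z\ge z_0$, and let $\delta>0$. The set $\{x:1<\max_jx_j^*/h_j<1+\delta\}$ is open and meets the linear subspace supporting $G$. Hence $a((1+\delta)h)<1-\Phi(z)$. Replace $G$ by $\sqrt{1-\varepsilon}\,G+\sqrt\varepsilon\,g$, with $g$ an independent standard Gaussian vector. Both crossing probabilities at $(1+\delta)h$ are continuous at $\varepsilon=0$, since the $G_j$ and $R_j$ have no atoms. Proposition \ref{finite} applies for small $\varepsilon>0$, and in the limit gives $p((1+\delta)h)\le\PP(Q>z^2)/\iota$. Now let $\delta\downarrow0$.

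This proves (a) and (b) for finite $T$ and finitely many weights, since we may discard the variables $\GG(t)$ of variance zero and standardize the others. In general, let $T_K$ be finite sets increasing to $T$, and let $s_K=\lambda_1+\dots+\lambda_K$. For large $K$, apply the result to the weights $\lambda_i/s_K\ge\lambda_i$, $i\le K$. We obtain
\[
\PP\Big(\sum_{i\le K}\lambda_i\GG^{(i)}(t)^2>\psi(t)^2\text{ for some }t\in T_K\Big)\le\frac1\iota\,\PP(Q>s_Kz^2).
\]
As $K\to\infty$, the left-hand side increases to $p_\lambda$. The right-hand side tends to $\PP(Q>z^2)/\iota$, since $Q$ has no atoms. Parts (a) and (b) follow.

Finally, suppose that the right-hand side of (\ref{ineq}) is at most $1-\Phi(z)$, with $z\ge5/4$. Then $\PP(\xi_1^2>z^2)\le2\alpha_0<0.215$. By (b) and the Sz\'ekely--Bakirov inequality,
\[
p_\lambda\le\tfrac12\PP(Q>z^2)\le\tfrac12\PP(\xi_1^2>z^2)=1-\Phi(z).
\]
Taking the infimum over such $z$ proves (c). $\quad\square$

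\section{Appendix}

\subsection{Proof of Theorem \protect\ref{single}}

By the law of large numbers, applied to the even and odd terms separately, $\widehat\Theta_n\to\Theta$ almost surely. Let $S_k=\sum_{i\le k}(\Psi(X_i)-\EE\Psi(X_i))$. By (\ref{V}),
\[
\frac{k^2(n-k)^2}{n^3}\,\mathcal V_{k,n}=\frac2n\Big\|S_k-\frac knS_n\Big\|^2 .
\]
The summands of $S_k$ are i.i.d.\ and square integrable in a separable Hilbert space. Hence $n^{-1/2}S_{\lfloor nt\rfloor}$ converges weakly to a Brownian motion with the same covariance operator \cite{Kue}. Expanding in an eigenbasis of this operator, we get
\[
(T_n^V)^2\overset{\mathrm D}{\longrightarrow}\sup_{t\in[0,1]}\mathbb Q(t),\qquad
\mathbb Q(t):=\sum_i\lambda_i\BB^{(i)}(t)^2 ,
\]
where $\mathbb Q$ has continuous paths. Next, with $t=k/n$,
\[
\frac{k^2(n-k)^2}{n^3}(\mathcal V_{k,n}-\mathcal E_{k,n})=t(1-t)\big((1-t)U_k^{(1)}+tU_k^{(2)}\big).
\]
The strong law for U-statistics gives $\max_k(k/n)|U_k^{(1)}-\Theta|\to0$ almost surely. By time reversal, $\max_k(1-k/n)|U_k^{(2)}-\Theta|\to0$ in probability. The last display is therefore $\Theta t(1-t)+o_{\PP}(1)$ uniformly in $k$, and
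\[
T_n^U\overset{\mathrm D}{\longrightarrow}\sup_{t\in[0,1]}|\mathbb Q(t)-t(1-t)| .
\]

The distribution functions of $\sup_t|\BB(t)|$ and $\sup_t(\BB(t)^2-t(1-t))$ are positive and log-concave on $(0,\infty)$, hence continuous there. Since $\alpha<\alpha_0$, Theorem \ref{main}(c) applies with $\psi\equiv c_\alpha-\varepsilon$ for small $\varepsilon>0$. It gives
\[
\limsup_n\PP(T_n^V>c_\alpha)\le\PP\big(\sup_t\mathbb Q(t)>(c_\alpha-\varepsilon)^2\big)
\le\PP\big(\sup_t|\BB(t)|>c_\alpha-\varepsilon\big),
\]
and the last term tends to $\alpha$ as $\varepsilon\downarrow0$.

For $T_n^U$, note that $\PP(\BB(1/2)^2-1/4>1/4)=\PP(\xi_1^2>2)>0.1$, so $q_\alpha>1/4$. As $\mathbb Q(t)-t(1-t)\ge-1/4$, only upper crossings matter. The same argument then applies with $\psi(t)^2=q_\alpha-\varepsilon+t(1-t)$.

If $X_1$ takes two values, the covariance operator has rank one. Then $\mathbb Q$ is the square of one Brownian bridge, and both probabilities tend to $\alpha$. $\quad\square$

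\subsection{Proof of Theorem \protect\ref{multi}}

Call $w$ homogeneous if $I_w$ lies within one segment, and fix $\varepsilon\in(0,\alpha_0-\alpha)$. All bounds below are uniform over the signals and dimensions in the statement.

\smallskip
\emph{Reduction to finitely many windows.} If $w$ is homogeneous, the summands of $\Delta_w$ are independent and symmetric. Multiplying them by independent uniform signs $\epsilon_i$ does not change their joint law. For fixed vectors $x_i$ in a Hilbert space, Theorem 3.5 of \cite{Pin} gives
\[
\PP\Big(\Big\|\sum_i\epsilon_ix_i\Big\|>y\Big(\sum_i\|x_i\|^2\Big)^{1/2}\Big)\le2e^{-y^2/2},\qquad y>0 .
\]
Thus $\PP(T_w>\psi(w))\le2e^{-\psi(w)^2/2}$. We can therefore choose a finite set $\mathcal W_0\subset\mathcal W$ such that, for every $n$, a false flag outside $\mathcal W_0$ has probability at most $\varepsilon$. Let $\mathcal H$ be the set of homogeneous $w\in\mathcal W_0$. On $\mathcal W_0$, the half-length $m$ is of order $n$.

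\smallskip
\emph{Normalization.} Put $\zeta_i=(2/\Theta_i)^{1/2}(\Psi(X_i)-\EE\Psi(X_i))$. Then $\EE\|\zeta_i\|^2=1$ and, by Jensen's inequality, $\EE\|\zeta_i\|^3\le2^{3/2}M$. For a sequence $x$ of scalars or vectors, define
\[
C_w(x)=(2m)^{-1/2}\sum_{i=1}^m(x_{k+i}-x_{k+m+i}).
\]
For $w\in\mathcal H$, let $\Theta_w$ be the common value of the $\Theta_i$ on $I_w$, so that $\Delta_w=(m\Theta_w)^{1/2}C_w(\zeta)$. The ratio $N_w/(m\Theta_w)$ is an average of $m$ i.i.d.\ variables with mean one and moment of order $3/2$ at most $M$. It therefore tends to one in probability, uniformly. Hence, for any $\delta\in(0,1/2)$,
\begin{equation}\label{red}
\PP(\text{false flag})\le\varepsilon+\PP\big(\|C_w(\zeta)\|>(1-\delta)\psi(w)\text{ for some }w\in\mathcal H\big)+o(1).
\end{equation}

\emph{Gaussian replacement.} Let $\tilde\zeta_i$ be independent centered Gaussian vectors, independent of the data, with the same covariance operators as the $\zeta_i$. They satisfy $\EE\|\tilde\zeta_i\|^4\le3$. Take a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $(-\infty,(1-2\delta)^2]$ and $0$ on $[(1-\delta)^2,\infty)$, and set
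\[
F(x)=\prod_{w\in\mathcal H}\chi\big(\|C_w(x)\|^2/\psi(w)^2\big).
\]
The first three Fr\'echet derivatives of $y\mapsto\chi(\|y\|^2)$ are bounded by constants depending only on $\chi$. The third derivative of $F$ in any one $x_i$ is thus $O(n^{-3/2})$. Following Lindeberg, we replace the $\zeta_i$ by the $\tilde\zeta_i$ one at a time. The Taylor terms of order at most two have equal expectations, so $|\EE F(\zeta)-\EE F(\tilde\zeta)|=O(n^{-1/2})$. The probability on the right of (\ref{red}) is consequently at most
\begin{equation}\label{gauss}
\PP\big(\|C_w(\tilde\zeta)\|>(1-2\delta)\psi(w)\text{ for some }w\in\mathcal H\big)+O(n^{-1/2}).
\end{equation}

\emph{Comparison with the univariate scan.} Let $\xi=(\xi_1,\dots,\xi_n)$. The vector $(C_w(\xi))_{w\in\mathcal W_0}$ converges in law to $(\GG(w))_{w\in\mathcal W_0}$. Hence, if $\delta$ is small enough, for all large $n$,
\begin{equation}\label{scalar}
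\PP\big(|C_w(\xi)|>(1-2\delta)\psi(w)\text{ for some }w\in\mathcal W_0\big)\le\alpha+\varepsilon<\alpha_0 .
\end{equation}
Consider the windows of $\mathcal H$ that lie in one given segment. There the $\tilde\zeta_i$ share a covariance operator, whose eigenvalues $\lambda_i$ satisfy (\ref{weights}). Jointly over these windows, $\|C_w(\tilde\zeta)\|^2$ has the law of $\sum_i\lambda_iC_w(\xi^{(i)})^2$, where the $\xi^{(i)}$ are independent copies of $\xi$. By (\ref{scalar}) and Theorem \ref{main}(c), the probability of no crossing in this segment is at least as large for $\tilde\zeta$ as for $\xi$.

Different segments are independent, both for $\tilde\zeta$ and for $\xi$. Multiplying over the segments shows that the probability in (\ref{gauss}) is at most that in (\ref{scalar}). Altogether, a false flag has probability at most $\alpha+2\varepsilon+o(1)$, which proves the first claim.

For i.i.d.\ two-point data, the $\zeta_i$ lie on a line. Then $(T_w)_{w\in\mathcal W_0}$ converges in law to $(|\GG(w)|)_{w\in\mathcal W_0}$ for each finite $\mathcal W_0$, by the central limit theorem. Letting $\mathcal W_0$ increase to $\mathcal W$ gives the matching lower bound. $\quad\square$

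\subsection{Proof of Lemma \protect\ref{power}}

Write $\bar\Theta=\EE|Y-Z|^\beta$. At least $m/2$ of the pairs in $\Delta_w$ straddle the change, and the others contribute terms with mean zero. Hence
\[
\|\EE\Delta_w\|^2\ge\frac{m^2}{4}\cdot\frac{\mathcal E(Y,Z)}2=\frac{m^2\varrho\,\bar\Theta}4 .
\]
Since $\mathcal E(Y,Z)\ge0$, both $\EE|Y-Y'|^\beta$ and $\EE|Z-Z'|^\beta$ are at most $2\bar\Theta$. By independence of the pairs,
\[
\EE\|\Delta_w-\EE\Delta_w\|^2\le\EE N_w\le2m\bar\Theta .
\]
Let $y=\|\EE\Delta_w\|/(1+\psi(w))$. If $\|\Delta_w-\EE\Delta_w\|<y$ and $N_w<y^2$, then $\|\Delta_w\|>\psi(w)y$, and so $T_w>\psi(w)$. By Markov's inequality, the probability that one of these two conditions fails is at most
\[
\frac{4m\bar\Theta}{y^2}\le\frac{16(1+\psi(w))^2}{m\varrho}.\qquad\square
\]

\end{document}
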